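# Optimal Trade-Offs Between Branching and Kernelization for $d$-Hitting Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** $d$-Hitting Set asks whether $k$ vertices suffice to meet all hyperedges of a hypergraph of rank at most $d$. It has problem kernels with $O(k^d)$ hyperedges, and this exponent is conditionally optimal. The known proof of optimality breaks down as soon as an algorithm may branch before reducing the data.

We determine how much branching helps. For $1\le h\le k$, linear time plus $k^{O(h)}$ time suffices to turn an instance into a disjunction of instances with $O(k^d/h^{d-1})$ hyperedges. Our main result is that, for $h=k^\gamma$ and every $0<\gamma<1$, the size exponent $d-\gamma(d-1)$ cannot be improved, even if the outputs are instances of an arbitrary problem. This holds unless unsatisfiable 3-CNF formulas with $s$ clauses are recognized by nondeterministic circuits of size $2^{s^{1-\Omega(1)}}$.

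Combining the two bounds gives a method for proving lower bounds on the *number of vertices* that are polynomially larger than those obtainable from bit size or running time. Under the same hypothesis, we determine the optimal exponent of the number of vertices needed to model a constraint satisfaction problem as $d$-Hitting Set.

## 1 Introduction

For a constant $d\ge2$, we study the limits of data reduction for the following problem.

> **$d$-Hitting Set**
> *Input:* A hypergraph $H=(V,E)$ in which no hyperedge has more than $d$ vertices, and an integer $k$.
> *Question:* Does some set of at most $k$ vertices intersect all hyperedges?

Two basic questions about it are not answered by the usual size bounds for problem kernels.

**Branching and data reduction.** Exact algorithms interleave kernelization with branching [17]. If we can afford a search tree of a given size, how small can the instances at its leaves be made? One end of the scale is ordinary kernelization, with $O(k^d)$ hyperedges. The other end is sparsification, with $2^{\varepsilon k}$ leaves and $O(k)$ hyperedges.

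**Counting vertices.** When a problem is kernelized or modeled as $d$-Hitting Set, the cost of solving the result depends largely on its number of vertices. An instance with $N$ vertices can hold about $N^d$ bits, so a lower bound of $B$ bits yields only $N=\Omega(B^{1/d})$. Can one prove that more vertices are needed?

**Known results.** Van Bevern [2] computes a kernel with $O(k^d)$ hyperedges in linear time. Dell and van Melkebeek [9], building on Fortnow and Santhanam [12], exclude size $O(k^{d-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Fomin and Golovach [11] recently weakened the assumption to $\mathrm{NP}\ne\mathrm{coNP}$. These bounds encode the OR of many small instances, which a branching algorithm can simply take apart. Accordingly, Burjons and Rossmanith [4] obtain lower bounds for *conjunctive* kernels from OR-compositions, and need AND-compositions for disjunctive ones.

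The sparsification lemma is due to Impagliazzo, Paturi, and Zane [13], with better parameters in [5]. Kundu et al. [15], adapting a theorem of Lokshtanov, Saurabh, and Xue, reduce $d$-Hitting Set to $2^{\varepsilon k}$ instances with $O_\varepsilon(k)$ hyperedges. Hypergraph container theorems [6, 18] are combinatorial counterparts of these results. Their optimality [18] concerns families that cover all solutions, and does not restrict an algorithm that only preserves the answer.

The $O(k^{d-1})$-vertex kernel of Abu-Khzam [1] was recently improved by Sheng and Xiao [19] to a randomized kernel with $O(k\log^3k)$ vertices. They re-encode the instance completely, which shows that vertex lower bounds must take arbitrary re-encodings into account. The lower bounds of this kind that we know of come from bit size [14], from parametric duality [8], which gives constant factors, or from running time and witness length [10].

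**Our results.** We show that $d$-Hitting Set reduces to $k^{O(h)}$ instances with $O(k^d/h^{d-1})$ hyperedges (Theorem 1). Our main theorem shows that the exponents of this trade-off are optimal for all $h=k^\gamma$ with $0<\gamma<1$ (Theorem 2).

Applying Theorem 1 to the *output* of a hypothetical reduction then yields the following vertex lower bounds (Theorems 3 and 4).

- Modeling $\ell$ constraints of arity $r$ over domains of size $q=\ell^{\Theta(1)}$ as $d$-Hitting Set requires $\ell^{1-o(1)}q^{r/d}$ vertices, and $O(\ell q^{r/d})$ suffice. Bit size can account only for about $\ell^{1/d}q^{r/d}$ vertices. Running time and witness length can account only for about $\ell$.
- For finding an independent set of size $\ell$ in a graph of maximum degree $\Delta$, the greedy kernel with $O((\ell+\Delta)^2)$ vertices has the optimal exponent. Bit size can account only for the exponent $3/2$.
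- $(d+1)$-Hitting Set with $n$ vertices and $n^d$ hyperedges does not reduce to $d$-Hitting Set with $n^{1+o(1)}$ vertices, although the output would have room for the entire input.

All lower bounds are conditional, and their hypotheses are stronger than $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. The tight bounds assume that nondeterministic circuits need size $2^{s^{1-o(1)}}$ to refute 3-CNF formulas with $s$ clauses. The last item, and a weaker form of the trade-off, need only $2^{s^{\Omega(1)}}$.

**Preliminaries.** We write $n=|V|$, $m=|E|$, and $[t]=\{1,\dots,t\}$. We may always assume $k\le n$. Logarithms are binary, and constants in $O$-notation may depend on $d$ and on other quantities declared constant. Circuits have fan-in and fan-out at most two, and each output bit has a gate of its own.

A *constraint satisfaction problem* (CSP) consists of variables with finite domains and of constraints. Each constraint lists forbidden value tuples for some of the variables. The *direct encoding* of a CSP has

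- a vertex for each variable–value pair,
- an edge between any two values of the same variable, and
- a hyperedge for each forbidden tuple.

If the CSP has $p$ variables and the encoding has $n$ vertices, then the hitting sets of size at most $n-p$ are exactly the complements of the satisfying assignments.

**Paper outline.** Section 2 defines the model and the hypotheses. Section 3 gives the algorithm, and Section 4 proves it optimal. Section 5 derives the vertex lower bounds.

## 2 Branching kernelization

The following definition covers any combination of branching and data reduction.

**Definition 1.** A *branching compression* of size $B$ for a problem is an algorithm that outputs a list of strings, each of at most $B$ bits, such that the input is a yes-instance if and only if some listed string belongs to a fixed language $\mathcal L$. It is a *branching kernelization* if $\mathcal L$ is the problem itself.

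The running time bounds the length of the list. The language $\mathcal L$ is arbitrary, and solutions of the outputs need not be related to solutions of the input.

**Advice and randomness.** Our lower bounds hold for non-uniform algorithms. They therefore also hold for randomized algorithms that never err on no-instances and succeed on yes-instances with probability at least $1/2$. To see this, concatenate the lists from linearly many runs, and use a union bound to fix random bits that work for all inputs of a given length.

**Hypotheses.** We express our assumptions by a single constant.

**Definition 2.** The *refutation exponent* $\nu\in[0,1]$ is the infimum of all $\delta>0$ such that the unsatisfiable 3-CNF formulas with at most $s$ clauses are recognized by nondeterministic circuits of size $2^{O(s^\delta)}$.

The hypothesis $\nu>0$ is the subexponential form of $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. The hypothesis $\nu=1$ is the non-uniform, nondeterministic form (in the sense of [7]) of Weak ETH [3]. The recently reported $2^{o(n)}$-time algorithms for 3-SAT (see [15]) save only a polylogarithmic factor in the exponent, so they are consistent with $\nu=1$.

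Some assumption of this strength is necessary for a tight trade-off. Suppose that 3-SAT were solvable in $2^{O(s^{1-\varepsilon})}$ time. For $h=k^\gamma$ with $\gamma$ close to one, we could then solve all instances produced by Theorem 1 in $k^{O(h)}$ total time, and so reach constant size.

## 3 A branching kernelization algorithm

This section proves the upper bound.

**Theorem 1.** *Given an instance $(H,k)$ of $d$-Hitting Set with $k\ge2$ and an integer $h\in[k]$, one can compute in $O(n+m)+k^{O(h)}$ time a list of instances $(G,k)$, each with at most $(4d)^{d-1}k^d/h^{d-1}$ hyperedges, such that $(H,k)$ is a yes-instance if and only if one of them is.*

After isolated vertices are deleted, each output takes $O(k^dh^{1-d}\log k)$ bits.

As in [13], we branch on whether the common part of many hyperedges is hit. The choice of this part and the weight function in the analysis follow the container algorithm of Campos and Samotij [6]. Our adaptation is to bound the weight in terms of $k$ instead of $n$.

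We first apply the linear-time kernelization of [2], which leaves $O(k^d)$ vertices and hyperedges. We then replace each hyperedge $e$ with $|e|<d$ by $e\cup P_1,\dots,e\cup P_{k+1}$, where the $P_i$ are pairwise disjoint sets of $d-|e|$ new vertices. A set of at most $k$ vertices hits all these hyperedges if and only if it hits $e$. Thus we may assume that $H$ is $d$-uniform and has $k^{O(1)}$ vertices.

Let $\lambda:=4dk/h\ge4d$. We identify a hypergraph $G$ with its set of hyperedges, and write $\deg_i(K)$ for the number of hyperedges of cardinality $i$ that contain $K$. A pair $(K,i)$ with $1\le|K|<i\le d$ is *heavy* if
$$\deg_i(K)\ge\frac{\lambda^{i-|K|}}{4d}.$$
The *weight* of $G$ is
$$\mu(G):=\sum_{e\in G,\ |e|<d}\lambda^{-|e|}.$$
Finally, $G\oplus X$ denotes the result of adding the sets in $X$ to $G$ and deleting their proper supersets. We run Algorithm 1 on $H$.

> **Algorithm 1:** $\mathrm{Branch}(G)$
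> 1. If $\mu(G)>2k/\lambda$, return.
> 2. If no pair is heavy, output $(G,k)$ provided that $|G|\le k\lambda^{d-1}$, and return.
> 3. Choose a heavy pair $(K,i)$ with $i$ minimum and, subject to this, $|K|$ maximum.
> 4. Call $\mathrm{Branch}(G\oplus\{K\})$.
> 5. Call $\mathrm{Branch}(G\oplus\{e\setminus K : K\subseteq e\in G,\ |e|=i\})$.

The sets added in one call are distinct, have a common cardinality $t$ with $1\le t<i$, and are proper subsets of hyperedges of $G$. It follows by induction that no hyperedge ever contains another, and that an added set contains no hyperedge of $G$.

### 3.1 Correctness

To justify the stopping rules, we need a bound on the degrees of the small hyperedges.

**Lemma 1.** *In every call, $\deg_t(K')\le\lambda^{t-|K'|}/(2d)$ whenever $1\le|K'|<t<d$.*

*Proof.* Initially, these degrees are zero. The value $\deg_t(K')$ increases only when sets of cardinality $t$ are added. At that moment $t<i$, so $(K',t)$ is not heavy, by the minimality of $i$. It thus suffices to show that at most $\lambda^{t-|K'|}/(4d)$ added sets contain $K'$.

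In line 4, only one set is added, and $\lambda/(4d)\ge1$. In line 5, we have $t=i-|K|$. No added set contains $K'$ unless $K'\cap K=\emptyset$, in which case $\deg_i(K\cup K')$ of them do. Since $|K|<|K\cup K'|<i$, the pair $(K\cup K',i)$ is not heavy. This gives the required bound. ∎

**Proposition 1.** *$(H,k)$ is a yes-instance if and only if Algorithm 1 outputs a yes-instance.*

*Proof.* A hitting set of $G$ either meets $K$ or meets all sets $e\setminus K$ in line 5. Conversely, each hyperedge of $G$ contains a hyperedge of either child. So the hitting sets of $G$ are exactly those of its two children.

It remains to show that lines 1 and 2 discard only no-instances. By Lemma 1, the hyperedges through any one vertex contribute at most
$$\lambda^{-1}+\sum_{t=2}^{d-1}\frac{\lambda^{t-1}}{2d}\,\lambda^{-t}\le\frac2\lambda$$
to the weight. Hence a yes-instance has weight at most $2k/\lambda$. If no pair is heavy, then each vertex lies in at most $1+\sum_{i=2}^d\lambda^{i-1}/(4d)\le\lambda^{d-1}$ hyperedges. Hence a yes-instance then has at most $k\lambda^{d-1}$ hyperedges. ∎

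### 3.2 Running time

Line 2 enforces the size bound of Theorem 1, so the next proposition completes its proof.

**Proposition 2.** *Algorithm 1 runs in $k^{O(h)}$ time.*

*Proof.* An added set of cardinality $t$ contributes $\lambda^{-t}$ to the weight. By Lemma 1, its deleted supersets contributed at most
$$\sum_{t<t'<d}\frac{\lambda^{t'-t}}{2d}\,\lambda^{-t'}\le\frac{\lambda^{-t}}2.$$
Thus the weight grows by at least half the weight of the added sets. In line 5, the added sets have weight at least $1/(4d)$, because $(K,i)$ is heavy. A call branches only if its weight is at most $2k/\lambda=h/(2d)$. Therefore, a path in the search tree uses line 5 at most $4h+1$ times.

Once a set has been added, it contains a hyperedge in all later calls on that path, so it is never added again. Hence the depth is $k^{O(1)}$. A node is determined by its depth and by the positions at which its path uses line 5. So there are $k^{O(h)}$ nodes, each taking $k^{O(1)}$ time. ∎

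## 4 A matching lower bound

This section proves our main result.

**Theorem 2.** *Suppose that $\nu>0$. Let $d\ge2$ and $\gamma>0$ be such that $\theta:=d-\gamma(d/\nu-1)>1$, and let $\varepsilon>0$. Then $d$-Hitting Set has no branching compression of size $O(n^{\theta-\varepsilon})$ with running time $2^{n^{\gamma+o(1)}}$.*

*In particular, if $\nu=1$, then for no $0<\gamma<1$ and $\varepsilon>0$ is there a branching compression of size $O(k^{d-\gamma(d-1)-\varepsilon})$ with running time $k^{O(k^\gamma)}\cdot(n+m)^{O(1)}$.*

Our hard instances consist of a small circuit and a large table. A satisfying assignment of the circuit determines $s$ addresses, and the answer depends on the table at all of them. There are too many addresses to guess, so a branch that is much smaller than the table has to narrow down where they lie. We extract this information and use it to search for the assignment.

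Fix constants $0<\alpha<1$ and $c>1-\alpha$. Let $s$ range over the sufficiently large powers of two. For each $s$, fix a power of two $Q=2^w=s^{c+o(1)}$, and let $g$ be the power of two with $s^{1-\alpha}\le g<2s^{1-\alpha}$. Then $g$ divides $Q$.

A *cell* is a pair $(j,z)\in[s]\times\{0,1\}^w$, and it lies in *row* $j$. A *table* is a set containing exactly $Q/g$ cells of each row.

> **$(\alpha,c)$-Lookup**
> *Input:* A table $D$, and a circuit $C$ with at most $s\log^2s$ gates that accepts or rejects each $x\in\{0,1\}^s$ and also computes addresses $z_1(x),\dots,z_s(x)\in\{0,1\}^w$.
> *Question:* Does $C$ accept some $x$ such that $(j,z_j(x))\notin D$ for all $j\in[s]$?

A table has $s^{\alpha+c+o(1)}$ cells. The following proposition says that branching cannot save a polynomial factor on this.

**Proposition 3.** *If $(\alpha,c)$-Lookup has a branching compression with running time $2^{s^{\alpha+o(1)}}$ and size $s^\beta$ for a constant $\beta<\alpha+c$, then $\nu\le\alpha$.*

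Sections 4.1 and 4.2 prove Proposition 3. In both, we assume such a compression into a language $\mathcal L$ and denote its output list by $R(C,D)$. Section 4.3 deduces Theorem 2.

### 4.1 Certifying where the addresses lie

We cannot decide $\mathcal L$, but we can check that two runs of the compression output a common string. Fomin and Golovach [11] use such collisions to prune candidate assignments in the case of polynomial-time compressions with a single output. In our setting, we do not know which output is the yes-instance, and one output can afford to be tailored to many addresses. We therefore need certificates that constrain all $s$ addresses, for all outputs at once.

**Lemma 2.** *There is a nondeterministic algorithm with running time $2^{s^{\alpha+o(1)}}$ that, given a circuit $C$ as above, either fails or outputs a family $\mathcal F$ of sets, each of at most $sQ/32$ cells, such that*

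*(i) for every $C$, some run does not fail, and*

*(ii) if $C$ accepts exactly one input $x$, then in every run that does not fail, some $F\in\mathcal F$ contains $(j,z_j(x))$ for all $j\in[s]$.*

*Proof.* Split the rows into $b:=\lceil s/(g-1)\rceil=O(s^\alpha)$ groups of at most $g-1$ rows. The algorithm guesses a coloring of the cells with $g$ colors such that each color occurs $Q/g$ times in each row. For $u\in[g]^b$, let $D^u$ be the table that contains, in each row of the $i$-th group, the cells of color $u_i$.

For each $u\in[g]^b$ and each string $y\in R(C,D^u)$, the algorithm guesses

- a set $F_{u,y}$ of at most $sQ/32$ cells, and
- for each cell outside $F_{u,y}$, a table $D'$ that contains this cell and satisfies $y\in R(C,D')$.

It verifies the guesses by running the compression, and fails if one of them is wrong. Otherwise, it outputs all sets $F_{u,y}$. Since $g^b=2^{O(s^\alpha\log s)}$, the running time is as claimed.

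(i) For a string $y$, let $F(y)$ be the set of cells that lie in no table $D$ with $y\in R(C,D)$. Call $y$ *bad* if $|F(y)|>sQ/32$.

Let $D$ be a uniformly random table. Conditioned on avoiding some given cells, $D$ contains any further cell with probability at least $1/g$. Thus, for bad $y$,
$$\Pr[y\in R(C,D)]\le\Pr[D\cap F(y)=\emptyset]\le(1-1/g)^{|F(y)|}\le e^{-sQ/(32g)}.$$

Now choose the coloring uniformly at random. Each $D^u$ is then a uniformly random table. There are fewer than $2^{s^\beta+1}$ strings of length at most $s^\beta$. So the probability that some list $R(C,D^u)$ contains a bad string is at most
$$g^b\cdot2^{s^\beta+1}\cdot e^{-sQ/(32g)}.$$
This is less than one for large $s$, because $sQ/g=s^{\alpha+c+o(1)}$, $c>0$, and $\beta<\alpha+c$. Hence some coloring gives no bad strings. With this coloring and $F_{u,y}:=F(y)$, all required tables $D'$ exist.

(ii) In each group, the cells $(j,z_j(x))$ have at most $g-1$ colors. Choosing a missing color for each group gives a vector $u$ such that $(C,D^u)$ is a yes-instance. Hence some $y\in R(C,D^u)$ belongs to $\mathcal L$.

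Every table $D'$ with $y\in R(C,D')$ then gives a yes-instance as well. Since $x$ is the only accepted input, such a table contains none of the cells $(j,z_j(x))$. Therefore, all these cells lie in $F_{u,y}$. ∎

### 4.2 Refuting formulas

Each use of Lemma 2 creates up to $2^{s^{\alpha+o(1)}}$ cases, so we can nest only $s^{o(1)}$ uses. In particular, we cannot search for an assignment bit by bit. Instead, we keep candidate lists for all segments of the assignment, shorten them in parallel, and merge them along a binary tree.

**Lemma 3.** *There is a nondeterministic algorithm with running time $2^{s^{\alpha+o(1)}}$ that, given a circuit $C_0$ with $s$ inputs and $O(s\log s)$ gates, has a successful run if $C_0$ accepts no input, and has no successful run if $C_0$ accepts exactly one input.*

*Proof.* We first note a fact about hashing. Let $Y$ be a set of more than $Q$ binary vectors of equal length, and let $M$ be a random $\mathbb F_2$-linear map into $\{0,1\}^w$. The expected number of pairs $(v,v')\in Y^2$ with $Mv=Mv'$ is at most $|Y|+|Y|^2/Q$. So some $M$ satisfies
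$$\sum_z|\{v\in Y:Mv=z\}|^2\le 2|Y|^2/Q.\tag{1}$$
For such an $M$, the Cauchy–Schwarz inequality gives
$$|\{v\in Y:Mv\in A\}|\le|Y|/2\qquad\text{whenever }|A|\le Q/8.\tag{2}$$

*The algorithm.* A recursive call receives a partition of the $s$ input positions into $t$ consecutive segments of equal length. For each segment $i$, it also receives a list $Y_i$ of at most $Q^2$ assignments to that segment. Initially, $t=s$ and $Y_i=\{0,1\}$. A list is *long* if it has more than $Q$ entries. There are three cases.

(a) No list is long and $t=1$. Fail if $C_0$ accepts an entry of $Y_1$, and otherwise return.

(b) No list is long and $t>1$. Merge the segments in pairs and recurse on the lists $Y_{2i-1}\times Y_{2i}$.

(c) There are $p\ge1$ long lists. For each long list $Y_i$, guess a linear map $M_i$ and verify (1). Assign each row to a segment with a long list, so that each such segment gets at least $\lfloor s/p\rfloor\ge s/(2p)$ rows.

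Extend $C_0$ to a circuit $C$ in which $z_j(x)$ is obtained by applying $M_i$ to the $i$-th segment of $x$, where $i$ is the segment that row $j$ is assigned to. The segments are disjoint, so this adds $O(sw)$ gates, and $C$ has at most $s\log^2s$ gates.

Apply Lemma 2 to $C$. For each $F\in\mathcal F$, make a recursive call in which every long list $Y_i$ is replaced by $\{v\in Y_i:M_iv\in A_i\}$, where
$$A_i:=\{z:(j,z)\in F\text{ for all rows }j\text{ assigned to segment }i\}.$$

A run is successful if no step in any call fails.

*Correctness.* If $C_0$ accepts nothing, then case (a) never fails. Valid guesses in case (c) exist by (1) and Lemma 2(i), so there is a successful run.

Suppose that $C_0$ accepts exactly one input $x$. Initially, each segment of $x$ is in its list. Case (b) preserves this property. By Lemma 2(ii), case (c) either fails or preserves it in at least one recursive call. The recursion is finite, as shown next. So a run without other failures reaches case (a) with $x\in Y_1$ and fails there.

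*Running time.* In case (c), summing over the long lists gives
$$\frac s{2p}\sum_i|A_i|\le|F|\le\frac{sQ}{32}.$$
Hence at least $p/2$ of the sets $A_i$ have size at most $Q/8$. By (2), the corresponding lists are at least halved.

Consider the potential $\Psi:=\sum_i(\lceil\log|Y_i|\rceil-w)$, again summed over the long lists. Each term lies between $1$ and $w$, so $\Psi\le pw\le sw$. Every recursive call in case (c) decreases $\Psi$ by at least $p/2\ge\Psi/(2w)$. Thus case (c) occurs at most $O(w\log(sw))=O(\log^2s)$ times in a row.

Case (b) occurs $\log s$ times on each path, so the recursion has depth $O(\log^3s)$. Each call takes $2^{s^{\alpha+o(1)}}$ time and has at most that many children. The total time is therefore $2^{s^{\alpha+o(1)}}$. ∎

It remains to remove the promise that there is at most one accepted input.

*Proof of Proposition 3.* By padding, it suffices to refute 3-CNF formulas with $s$ variables and at most $s$ clauses, where $s$ is a large power of two. There are $2^{O(s\log s)}$ such formulas.

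We use the isolation lemma [16]: if the elements of $[s]$ get independent uniform weights from $[2s]$, then any fixed nonempty family of subsets of $[s]$ has a unique member of minimum weight with probability at least $1/2$. By a union bound, there are $O(s\log s)$ weight vectors such that every satisfiable formula has a unique minimum-weight satisfying assignment under one of them. We take these vectors as advice.

Given a formula, we build a circuit $C_0$ for each weight vector and each $W\in\{0,\dots,2s^2\}$. It accepts exactly the satisfying assignments of weight $W$, and it has $O(s\log s)$ gates. We run Lemma 3 on all these circuits and accept if all runs are successful.

If the formula is unsatisfiable, then none of the circuits accepts any input, so we can accept. If it is satisfiable, then one of the circuits accepts exactly one input, so we cannot. This yields nondeterministic circuits of size $2^{s^{\alpha+o(1)}}$ for unsatisfiability. Hence $\nu\le\alpha$. ∎

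### 4.3 Encoding lookups as hypergraphs

The next lemma transfers Proposition 3 to Hitting Set. We state it for any arity, since Section 5 uses it again.

**Lemma 4.** *Let $r\ge2$ be a constant, and let $Q=q^r$ for a power of two $q$. An instance of $(\alpha,c)$-Lookup can be transformed in polynomial time into an equivalent CSP with $O(s\log^2s)$ variables and constraints, arity at most $r$, and domains of size at most $q$.*

*Its direct encoding is an instance of $r$-Hitting Set with $\Theta(sq)$ vertices and $O(sq^2+s^\alpha q^r)$ hyperedges. For $r=2$, it is a graph of maximum degree $O(q)$.*

*Proof.* Introduce a variable for each gate. Its values are the at most four consistent assignments to the inputs and the output of the gate. For the gate that signals acceptance, keep only the values with output one. For each wire, add a binary constraint saying that its two ends agree.

Split each address $z_j$ into $r$ blocks of $\log q$ bits, and introduce a variable with $q$ values for each block. For each bit of a block, add a binary constraint saying that it agrees with the gate computing it. Finally, for each row $j$, add a constraint on its $r$ blocks that forbids the addresses $z$ with $(j,z)\in D$. The satisfying assignments of this CSP correspond to the solutions of the Lookup instance.

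Since $q=s^{\Omega(1)}$, the $rsq$ values of the block variables dominate the number of vertices. The table contributes $sQ/g\le s^\alpha q^r$ hyperedges, and there are $O(sq^2)$ other edges.

For $r=2$, a value of a gate variable has $O(1)$ neighbors among the gate values and at most $q$ among the block values. A value of a block variable has at most $2q+O(\log q)$ neighbors. ∎

*Proof of Theorem 2.* Suppose that the compression exists, and write $\theta(\alpha):=d-\gamma(d/\alpha-1)$. By continuity, there is $0<\alpha<\nu$ with $\theta(\alpha)>\max\{1,\theta-\varepsilon\}$. Since $\theta(\alpha)\le d-(d-1)\gamma/\alpha$, we have $\gamma<\alpha$.

Choose a power of two $q=\Theta(s^{\alpha/\gamma-1})$, and let $Q:=q^d$ and $c:=d(\alpha/\gamma-1)$. Then
$$\alpha+c=\frac\alpha\gamma\,\theta(\alpha)>1,$$
so $c>1-\alpha$, as required.

Lemma 4 with $r=d$ turns an instance of $(\alpha,c)$-Lookup into one of $d$-Hitting Set with $n=\Theta(s^{\alpha/\gamma})$ vertices. On this instance, the compression takes $2^{s^{\alpha+o(1)}}$ time and has size $O(s^{(\alpha/\gamma)(\theta-\varepsilon)})$. The exponent of the size is less than $\alpha+c$. Proposition 3 gives $\nu\le\alpha$, a contradiction.

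For the second statement, we may assume $\varepsilon<1$. It then follows from the first, since $k\le n$ and $m=O(n^d)$. ∎

## 5 Lower bounds on the number of vertices

This section concerns ordinary polynomial-time reductions with a single output. All lower bounds hold even for the solution size $k'$ of the output instance, and hence for its number of vertices. They also hold for the number of variables if the output is a $d$-CNF formula, since the direct encoding of such a formula has two vertices per variable.

**Theorem 3.** *Let $r,d\ge2$ be constants. A CSP with at most $\ell$ constraints of arity at most $r$ and with domains of size at most $q$ can be reduced in polynomial time to $d$-Hitting Set with $O(\ell q^{r/d})$ vertices.*

*If $\nu=1$, then for all constants $a,\varepsilon>0$, no polynomial-time reduction achieves $k'=O(\ell^{1-\varepsilon}q^{r/d})$, even if it only has to work for $q=\lceil\ell^a\rceil$.*

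**Theorem 4.**

*(i) Suppose that $\nu=1$, and let $\varepsilon>0$. Deciding whether a graph of maximum degree $\Delta$ has an independent set of size $\ell$ has no kernel with $O((\ell+\Delta)^{2-\varepsilon})$ vertices. This holds even if the solution size and the degree of the output are unrestricted.*

*(ii) Suppose that $\nu>0$, and let $d\ge2$ and*
$$0\le\delta<\frac{(d-1)\,\nu}{d\,(d+1-\nu)}.$$
*Then $(d+1)$-Hitting Set with $n$ vertices and at most $n^d$ hyperedges has no polynomial-time reduction to $d$-Hitting Set with $k'=O(n^{1+\delta})$.*

The exponent in (i) is tight, because a graph with at least $\ell(\Delta+1)$ vertices is a yes-instance. Smaller graphs have $O((\ell+\Delta)^3)$ edges, which is why bit size cannot give a vertex exponent above $3/2$.

### 5.1 Branching on the output

An instance with solution size $k'$ may hold about $k'^d$ bits. By Theorem 1, however, only about $k'^d/h^{d-1}$ of them remain after branching, while Proposition 3 says that branching does not shrink Lookup. This difference yields the vertex bounds.

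**Proposition 4.** *Let $\kappa<\alpha+c/d$ be a constant. If $(\alpha,c)$-Lookup reduces in polynomial time to $d$-Hitting Set with $k'\le s^{\kappa+o(1)}$, then $\nu\le\alpha$.*

*Proof.* Apply the reduction. If $k'\le1$, solve the resulting instance. Otherwise, apply Theorem 1 with $h:=\min\{k',\lceil s^\alpha\rceil\}$. This is a branching compression for Lookup with running time $2^{O(s^\alpha\log s)}$ and size
$$O\Big(\big(k'+k'^d/s^{\alpha(d-1)}\big)\log s\Big).$$
Both $\kappa$ and $d\kappa-\alpha(d-1)$ are less than $\alpha+c$. So Proposition 3 applies. ∎

### 5.2 Consequences

The lower bounds now follow from suitable choices of the parameters in Lemma 4.

*Proof of Theorem 3.* The upper bound is the familiar interpolation between direct and logarithmic encodings. Discard unconstrained variables, and represent each remaining variable by $\lceil\log q\rceil$ Boolean variables. For each constraint, split the at most $r\lceil\log q\rceil$ bits of its variables into $d$ blocks of nearly equal length. For each block, introduce a variable with $O(q^{r/d})$ values, tied to its bits by binary constraints. Forbid each $d$-tuple of block values that does not encode an allowed tuple. The direct encoding of the resulting CSP has rank at most $d$ and $O(\ell\log q+\ell q^{r/d})=O(\ell q^{r/d})$ vertices.

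For the lower bound, let $c:=ar$, and choose $\alpha$ with $\max\{0,1-\varepsilon,1-c\}<\alpha<1$. Apply Lemma 4 with the largest power of two not exceeding $s^a$ as the domain size. For a suitable $\ell=\Theta(s\log^2s)$, the resulting CSP has at most $\ell$ constraints and domains of size at most $\lceil\ell^a\rceil$.

The assumed reduction then gives $k'\le s^{1-\varepsilon+c/d+o(1)}$. Since $1-\varepsilon<\alpha$, Proposition 4 yields $\nu\le\alpha<1$, a contradiction. ∎

*Proof of Theorem 4.* (i) We may assume $\varepsilon<1$. Choose $1-\varepsilon<\alpha<1$, and apply Lemma 4 with $r=2$ and $q=s$, so that $c=2$. The resulting graph has maximum degree $O(s)$. The question is whether it has an independent set with one vertex per variable, so $\ell=O(s\log^2s)$.

The assumed kernel has at most $s^{2-\varepsilon+o(1)}$ vertices. Taking complements of solutions turns it into an instance of 2-Hitting Set. Since $2-\varepsilon<\alpha+c/2$, Proposition 4 yields $\nu\le\alpha<1$, a contradiction.

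(ii) By continuity, there is $0<\alpha<\nu$ with
$$1+\delta<1+\frac{(d-1)\alpha}{d(d+1-\alpha)}=\frac{d+1-\alpha/d}{d+1-\alpha}.\tag{3}$$
Apply Lemma 4 with $r=d+1$ and a power of two $q=\Theta(s^{d-\alpha})$, so that $c=(d+1)(d-\alpha)>1$. The resulting hypergraph has $\Theta(sq)$ vertices and $O(sq^2+s^\alpha q^{d+1})=O((sq)^d)$ hyperedges. After adding isolated vertices, it has $n=\Theta(s^{d+1-\alpha})$ vertices and at most $n^d$ hyperedges.

The assumed reduction gives $k'=O(s^\kappa)$ with $\kappa=(1+\delta)(d+1-\alpha)$. By (3), we have $\kappa<d+1-\alpha/d=\alpha+c/d$. Proposition 4 yields $\nu\le\alpha$, a contradiction. ∎

## 6 Conclusion

Assuming $\nu=1$, we have determined the optimal size exponent for $d$-Hitting Set across the range between kernelization and sparsification: with $2^{k^{\gamma+o(1)}}$ time, it is $d-\gamma(d-1)$. The same trade-off yields tight vertex exponents in cases where bit size and running time do not.

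We have not settled whether $d$-Hitting Set with $d\ge3$ has a kernel with $O(k)$ vertices. Our method cannot exclude such a kernel, since its lower bounds apply equally to the solution size of the output.

Two further questions remain. First, do vertex lower bounds like those of Section 5 follow from $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$ alone? Second, does the trade-off persist for general Turing kernels? Our instances cannot show this, because an oracle for small instances reveals the unique accepted input of the circuit.
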